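\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dist}{\operatorname{dist}}

\title{{\bf ON THE TIME OF OBSERVABILITY FOR DISTRIBUTED SYSTEMS
BY MEANS OF LINEAR OPERATIONS}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study when the terminal state of a linear autonomous distributed system
can be approximated by linear operations on its output. The spectral
criterion for this is proved without minimality of the exponentials and
without expansions in root vectors. For every discrete spectrum we find the
exact time after which the criterion is valid for all systems with that
spectrum. This time is infinite if a Blaschke condition fails. Otherwise it
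is expressed through the gap characteristics of explicit real sequences.
\end{abstract}

\section{Introduction}

A feedback law is a function of the state, while a measuring device supplies
only an output. One therefore wants to compute the state at the end of an
observation interval from the output recorded on it, preferably by
integrating the output against a kernel. This is impossible if some
eigenvector of the system gives zero output. The absence of such
eigenvectors is known as the Fattorini--Hautus test. The basic question is
for which systems, and after what time, this test is also sufficient.

Under a completeness assumption on the root vectors, the test is sufficient
when the output is known for all positive times \cite{Fa}. For analytic
semigroups any finite interval will do; see \cite{BT}, where this is stated
in the dual language of controllability. In other cases a finite time has
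been obtained from additional hypotheses. Shklyar \cite{Sh} assumes that
after a time $T$ every solution is the sum of a series in root vectors, and
that the exponentials generated by the spectrum are minimal on an interval
of length $\ell$. He proves that the test is then sufficient at time
$T+\ell$. The dependence of the unobservable subspace on time is studied in
\cite{Sh2}. Duprez and Olive \cite{DO} and Olive \cite{Ol} assume an
observability inequality with a compact remainder, and use the test to
remove the remainder. If the generator is skew-adjoint and the output
operator is bounded, the output is the Fourier transform of a measure on the
spectrum, and one can apply the gap theorems of Mitkovski and Poltoratski
\cite{MP} and Poltoratski \cite{Po}. That reduction rests on the spectral
theorem and is not available for a general generator.

This paper gives the optimal form of the criterion of \cite{Sh}. We attach
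to the spectrum a number $\tau\in[0,\infty]$. Theorem \ref{T1} shows that
the test is sufficient at every time greater than $T+\tau$, with the series
expansion replaced by a density assumption and with an arbitrary Banach
output space. Theorem \ref{T2} shows that, for every spectrum, the test can
fail at any time smaller than $T+\tau$, even in the narrower class of
\cite{Sh}. Theorem \ref{T3} computes $\tau$ with the help of \cite{Po}. The
number $\tau$ never exceeds the length of an interval of minimality, and it
can be finite, or zero, when the exponentials are minimal on no interval.

\section{Problem statement}

Let $X$ and $Y$ be complex Banach spaces; a real system is replaced by its
complexification. Consider the equation
\begin{equation}\label{e1}
\dot x(t)=Ax(t),\qquad x(0)=x_0,\qquad y(t)=Cx(t).
\end{equation}
Here $A$ generates a $C_0$-semigroup $S(t)$ with growth bound $\omega_0$,
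and $x(t)=S(t)x_0$. The linear operator $C$ from $X$ to $Y$ may be
unbounded. As in \cite{Sh}, we require that $x(t)\in D(C)$ for almost every
$t$, and that $x_0\mapsto y$ is bounded from $X$ into $L_2([0,t_1],Y)$ for
every $t_1$. Every root vector $v$ then lies in $D(C)$, since it is a linear
combination of the vectors $S(t)v$ with $t$ in any set of full measure.

Our assumptions on $A$ are the following:

(i) the eigenvalues have no finite limit point, and each root subspace
$X_\lambda=\bigcup_k\ker(A-\lambda)^k$ is finite-dimensional;

(ii) for some $T\ge0$, the range of $S(T)$ lies in the closed linear span of
the root vectors.

The class treated in \cite{Sh} is narrower. There $Y$ is finite-dimensional,
$D(A^*)$ is dense, the spectrum consists of eigenvalues, and (ii) is
replaced by the stronger condition

(ii$'$) for $t>T$ every solution is the sum of a suitably grouped series in
root vectors, uniformly convergent on compact subsets of $(T,\infty)$.

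Let $m_\lambda$ be the length of the longest Jordan chain at $\lambda$. We
write $\Lambda$ for the set of eigenvalues together with the numbers
$m_\lambda$. The test under discussion is
\begin{equation}\label{test}
\ker(A-\lambda)\cap\ker C=\{0\}\quad\text{for all }\lambda\in\Lambda .
\end{equation}

\begin{definition}\label{D1}
Equation (\ref{e1}) is approximately observable on $[0,t_1]$ in the class of
linear operations if there are kernels $U_p\in L_2([0,t_1],L(Y,X))$ such
that $\int_0^{t_1}U_p(t)y(t)\,dt\to x(t_1)$ as $p\to\infty$ for every
solution.
\end{definition}

In \cite{Sh} the kernels are allowed to depend on the solution. All our
results hold for that definition too, because our counterexamples have
$y=0$ on $[0,t_1]$ and $x(t_1)\ne0$.

For $\omega>\sup_\Lambda\re\lambda$, let $E_\omega$ be the closed linear
span in $L_2(0,\infty)$ of the functions
\begin{equation}\label{exp}
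t^ke^{(\lambda-\omega)t},\qquad\lambda\in\Lambda,\quad0\le k<m_\lambda .
\end{equation}

\begin{definition}\label{D2}
A number $\ell>0$ is a uniqueness length for $E_\omega$ if no nonzero
function of $E_\omega$ vanishes almost everywhere on $(0,\ell)$. We denote
by $\tau_\omega$ the infimum of the uniqueness lengths ($\infty$ if there
are none), and we put $\tau=\sup_\omega\tau_\omega$.
\end{definition}

We shall also use the Blaschke condition
\begin{equation}\label{bl}
\sum_{\lambda\in\Lambda}m_\lambda\,\frac{1+|\re\lambda|}{1+|\lambda|^2}<\infty .
\end{equation}

\section{Preliminary results}

Replacing $A$ by $A-\omega$ multiplies $x(t)$ and $y(t)$ by $e^{-\omega t}$.
In the lemmas and in the proofs of the theorems we may therefore take
$\omega=0$. Then $\re\lambda\le-\delta<0$ on $\Lambda$, and we write $E$ for
$E_0$. The letter $c$ denotes various constants.

Let $H=L_2(0,\infty)$, with $L_2(0,a)$ regarded as a subspace. Put
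$$
\langle u,f\rangle=\int_0^\infty u(t)f(t)\,dt,\qquad
\hat u(z)=\int_0^\infty e^{zt}u(t)\,dt .
$$
Let $H^2_-$ and $H^2_+$ be the Hardy spaces of the left and right
half-planes; we use their standard properties as given in \cite{Ga}. The map
$u\mapsto\hat u$ takes $H$ onto $H^2_-$. A function $g\in L_2(i\mathbb R)$
belongs to $H^2_-$ if and only if $\int_{i\mathbb R}gh\,dz=0$ for all
$h\in H^2_-$.

The annihilator $E^\perp$ of $E$ consists of those $u$ for which $\hat u$
has a zero of order at least $m_\lambda$ at each $\lambda\in\Lambda$. If
(\ref{bl}) fails, then $E^\perp=\{0\}$, so $E=H$ and there is no uniqueness
length. If (\ref{bl}) holds, let $B$ be the Blaschke product of the left
half-plane with these zeros, normalized by $B(0)=1$. It is meromorphic in
the plane, and $u\in E^\perp$ means that $\hat u\in BH^2_-$. For $f\in H$
with Laplace transform $F(z)=\hat f(-z)$, Parseval's formula reads
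\begin{equation}\label{par}
\langle u,f\rangle=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\hat u(z)F(z)\,dz .
\end{equation}
Consequently
\begin{equation}\label{model}
f\in E\iff BF\in H^2_- .
\end{equation}
By the Hahn--Banach theorem, $\ell$ is a uniqueness length if and only if
\begin{equation}\label{dense}
L_2(0,\ell)+E^\perp\quad\text{is dense in }H .
\end{equation}

The first lemma is a standard fact about model spaces.

\begin{lemma}\label{L1}
Assume (\ref{bl}), and define $b_{\lambda k}\in H$ by
$\hat b_{\lambda k}(z)=B(z)/(z-\lambda)^k$, $1\le k\le m_\lambda$. These
functions together with $E^\perp$ span a dense subspace of $H$.
\end{lemma}

{\it Proof}. Let $f\in H$ annihilate this subspace. Then $f\in E$, so
$G=BF\in H^2_-$. By (\ref{par}) and Cauchy's formula,
$\langle b_{\lambda k},f\rangle=G^{(k-1)}(\lambda)/(k-1)!$. Hence $B$
divides $G$, and $F\in H^2_-\cap H^2_+=\{0\}$. \hfill$\square$

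\begin{lemma}\label{L2}
If the family (\ref{exp}) is minimal in $L_2(0,\ell)$, then $\ell$ is a
uniqueness length.
\end{lemma}

{\it Proof}. Let $u_{\lambda k}\in L_2(0,\ell)$ be a biorthogonal family.
The function $\hat u_{\lambda k}$ is nonzero and vanishes to order $m_\mu$
at every $\mu\in\Lambda\setminus\{\lambda\}$, so (\ref{bl}) holds. The
function $\hat b_{\lambda k}$ vanishes at these points in the same way.
Hence $b_{\lambda k}$ differs by an element of $E^\perp$ from a linear
combination of the $u_{\lambda i}$. Now Lemma \ref{L1} gives (\ref{dense}).
\hfill$\square$

\medskip
The next two lemmas prepare the counterexamples. For a finite
$\Lambda'\subset\Lambda$, let $E(\Lambda')$ be the span of the corresponding
functions (\ref{exp}). Put
$$
Pf(t)=-\int_t^\infty f(s)\,ds,\qquad
\|f\|_\rho^2=\sum_{n=0}^\infty\rho^{2n}\|P^nf\|_H^2 .
$$
A norm of this kind goes back to Rota \cite{Ro}. On $E(\Lambda')$ the
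operator $P$ is the inverse of $d/dt$, so the norm is finite there if
$\rho<\min_{\Lambda'}|\lambda|$. For $g\in L_2(0,a)$ we have
$\|P^ng\|_H\le a^n\|g\|_H/n!$, whence
\begin{equation}\label{ea}
\|g\|_\rho\le e^{a\rho}\|g\|_H .
\end{equation}

\begin{lemma}\label{L3}
Suppose that (\ref{bl}) fails, and let $a,\rho>0$ and $R\ge2\rho$. Every
$g\in L_2(0,a)$ is a limit, in the norm $\|\cdot\|_\rho$, of linear
combinations of the functions (\ref{exp}) with $|\lambda|>R$.
\end{lemma}

{\it Proof}. A linear functional that is continuous for this norm has the
form $\chi(f)=\sum_n\rho^n\langle u_n,P^nf\rangle$ with
$\sum\|u_n\|_H^2<\infty$. Suppose that $\chi$ annihilates the indicated
functions. We must show that $\chi(g)=0$. The function
$$
\varphi(z)=\chi(e^{zt})=\sum_{n=0}^\infty(\rho/z)^n\hat u_n(z)
$$
is analytic in $\Omega=\{\re z<0,\ |z|>2\rho\}$ and satisfies
$|\varphi(z)|\le c|\re z|^{-1/2}$ there. It vanishes to order $m_\lambda$ at
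each $\lambda\in\Lambda$ with $|\lambda|>R$.

The substitution $w=z-4\rho^2/z$ maps $\Omega$ conformally onto the left
half-plane, and $\re w=(1-4\rho^2/|z|^2)\re z$. As a function of $w$,
therefore, $\varphi$ is bounded for $\re w<-\delta/2$. For
$|\lambda|\ge4\rho$ the point $w(\lambda)$ lies in this half-plane, at
distance at least $|\re\lambda|/4$ from its boundary, and
$|w(\lambda)|\le2|\lambda|$. Since (\ref{bl}) fails, these zeros violate the
Blaschke condition of the half-plane. Thus $\varphi\equiv0$.

Let $Iu(t)=\int_0^tu(s)\,ds$. In the norm $\|e^{-2\rho t}u\|_H$ this
operator has norm at most $1/(2\rho)$, so the series
$u=\sum(-\rho)^nI^nu_n$ converges in that norm. Applying $I$ multiplies the
transform by $-1/z$. Hence $\hat u(z)=\varphi(z)=0$ for $\re z<-2\rho$, and
$u=0$. By Fubini's theorem, $\chi(g)=\int_0^au(t)g(t)\,dt=0$.
\hfill$\square$

\begin{lemma}\label{L4}
Let $\Lambda$ be infinite and $0<a<\tau_0$. There are a partition of
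$\Lambda$ into finite groups $\Lambda_j$, numbers $\rho_j\to\infty$ with
$0<\rho_j<|\lambda|$ for $\lambda\in\Lambda_j$, and functions
$f_j\in E(\Lambda_j)$, not all zero, such that
$$
\sum_j\|f_j\|_{\rho_j}<\infty,\qquad\sum_jf_j=0\quad\text{a.e. on }(0,a).
$$
\end{lemma}

{\it Proof}. The groups will be
$\Lambda_j=\{\lambda\in\Lambda:r_{j-1}<|\lambda|\le r_j\}$, where
$0=r_0<r_1<\dots$ and $r_j\to\infty$.

{\it Case 1: (\ref{bl}) fails}. Put $\rho_j=j\delta/2$. Choose
$r_1\ge2\rho_2$ so that $\Lambda_1$ is not empty, and let $f_1$ be a nonzero
element of $E(\Lambda_1)$. Suppose that $f_1,\dots,f_j$ and
$r_j\ge2\rho_{j+1}$ have been chosen. Let $g_j\in L_2(0,a)$ be the
restriction of $f_1+\dots+f_j$ to $(0,a)$. Lemma \ref{L3} gives a linear
combination $f_{j+1}$ of functions (\ref{exp}) with $|\lambda|>r_j$ such
that
$$
\|f_{j+1}+g_j\|_{\rho_{j+1}}\le2^{-j}e^{-a\rho_{j+2}} .
$$
Choose $r_{j+1}\ge2\rho_{j+2}$, greater than $r_j$, so that
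$f_{j+1}\in E(\Lambda_{j+1})$. The last inequality implies
$\|g_{j+1}\|_H\le2^{-j}e^{-a\rho_{j+2}}$, and (\ref{ea}) gives
$\|g_{j+1}\|_{\rho_{j+2}}\le2^{-j}$. Thus $g_j\to0$ in $H$, and
$\|f_{j+1}\|_{\rho_{j+1}}\le3\cdot2^{-j}$ for $j\ge2$.

{\it Case 2: (\ref{bl}) holds}. We use smoothing and grouping of residues,
as in the theory of mean-periodic functions \cite{Sc}. Choose $\epsilon>0$
and a nonzero $f\in E$ that vanishes on $(0,a+\epsilon)$. Let $F$ be its
Laplace transform and $G=BF\in H^2_-$. The function $G/B$ has at least one
pole in the left half-plane, since otherwise $F\in H^2_-\cap H^2_+$.

By a theorem of Hayman \cite{Ha}, a Blaschke product of the half-plane
satisfies $\log|B(z)|=o(r)$ uniformly on the half-circle $|z|=r$,
$\re z<0$, as $r\to\infty$ outside a set of finite logarithmic measure. Put
$\epsilon_j=2^{-j}\epsilon$. We can thus choose the radii $r_j$ so that the
integers $N_j=\lfloor\epsilon_jr_j/15\rfloor$ satisfy $N_j\ge j$, and
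$|B|\ge e^{-N_j}$ on the half-circle of radius $r_j$. Let
$$
M(z)=\prod_{j=1}^\infty\left(\frac{e^{h_jz}-1}{h_jz}\right)^{N_j},
\qquad h_j=\epsilon_j/N_j .
$$
Since $\sum N_jh_j=\epsilon$, we have $M(z)=\int e^{zt}\,d\mu(t)$ for a
probability measure $\mu$ on $[0,\epsilon]$, and $M$ has no zeros for
$\re z<0$. Each factor has modulus at most one for $\re z\le0$. Hence
$$
|M(z)|\le\left(\frac{2N_j}{\epsilon_jr_j}\right)^{N_j}\le e^{-2N_j}
\qquad\text{for }\re z\le0,\ |z|\ge r_j .
$$
It follows that $|M/B|\le e^{-j}$ on the half-circle of radius $r_j$, and
also on the part $|z|\ge r_j$ of the imaginary axis.

Let $f_j(t)$ be the sum of the residues of $e^{zt}M(z)G(z)/B(z)$ at the
points of $\Lambda_j$. Then $f_j\in E(\Lambda_j)$, and not all $f_j$ vanish.
For $j\ge2$ let $\gamma_j$ be the boundary of the half-annulus
$r_{j-1}<|z|<r_j$, $\re z<0$. For $u\in H$ the residue theorem gives
$$
\langle u,P^nf_j\rangle=\frac1{2\pi i}\int_{\gamma_j}
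z^{-n}\,\frac{M(z)}{B(z)}\,\hat u(z)G(z)\,dz .
$$
Arc length on the half-circles is a Carleson measure with an absolute
constant, so $\int_{\gamma_j}|\hat uG|\,|dz|\le c\|u\|_H$ with $c$
independent of $j$. Therefore $\|P^nf_j\|_H\le ce^{-j}r_{j-1}^{-n}$. Taking
$\rho_1=\delta/2$ and $\rho_j=r_{j-1}/2$ for $j\ge2$, we obtain
$\|f_j\|_{\rho_j}\le ce^{-j}$.

Finally, integrate over the boundary of the half-disc of radius $r_j$ and
let $j\to\infty$. The contribution of the half-circle tends to zero, and
(\ref{par}) yields
$$
\Big\langle u,\sum_jf_j\Big\rangle
=\frac1{2\pi i}\int_{-i\infty}^{i\infty}\hat uMF\,dz
=\langle u*\mu,f\rangle .
$$
If $u\in L_2(0,a)$, then $u*\mu\in L_2(0,a+\epsilon)$, and the right-hand
side is zero. \hfill$\square$

\section{Main results}

We first prove the criterion, then show that its time is optimal, and then
compute this time.

\begin{theorem}\label{T1}
Let $A$ satisfy (i) and (ii), let $\omega>\omega_0$, and let $\ell$ be a
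uniqueness length for $E_\omega$; in particular, one may take any
$\ell>\tau_\omega$. Equation (\ref{e1}) is approximately observable on
$[0,T+\ell]$ in the class of linear operations if and only if (\ref{test})
holds.

In that case, for every $s\ge T$ and every integer $p\ge1$, there is a
kernel $U_p\in L_2([T,T+\ell],L(Y,X))$ such that all solutions satisfy
\begin{equation}\label{err}
\Big\|x(s)-\int_T^{T+\ell}U_p(t)y(t)\,dt\Big\|
\le\frac{\|x_0\|}p+\max_{0\le h\le1/p}\|x(s+h)-x(s)\| .
\end{equation}
\end{theorem}

{\it Proof}. {\it Necessity}. If $Av=\lambda v$, $Cv=0$ and $v\ne0$, the
solution $e^{\lambda t}v$ has zero output and never vanishes.

{\it Sufficiency}. Normalize $\omega=0$. Then $\|S(t)\|$ decays
exponentially, and summation over unit intervals shows that $x_0\mapsto y$
is bounded from $X$ into $L_2((0,\infty),Y)$. Condition (\ref{bl}) holds,
because a uniqueness length exists. For $u\in H$ define
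$$
\Phi(u)x_0=\int_0^\infty u(t)x(T+t)\,dt,\qquad
\Psi(u)x_0=\int_0^\infty u(t)y(T+t)\,dt .
$$
These operators have norms at most $c\|u\|_H$. Both integrals are continuous
linear functions of the vector $v=x(T)$, and by (ii) this vector is a limit
of finite sums of root vectors. For $v\in X_\lambda$ the integrals equal
$\hat u(A)v$ and $C\hat u(A)v$, where
$$
\hat u(A)v=\sum_{k<m_\lambda}\frac{\hat u^{(k)}(\lambda)}{k!}(A-\lambda)^kv .
$$
Passing to the limit, we get
\begin{equation}\label{ann}
\Phi(u)=0,\quad\Psi(u)=0\qquad\text{for }u\in E^\perp .
\end{equation}
(Annihilation by an inner function is the idea behind the class $C_0$ of
Sz.-Nagy and Foias \cite{NF}.)

Fix $\lambda$, and put $m=m_\lambda$ and $V=\Phi(b_{\lambda m})$. The
operator $\hat b_{\lambda k}(A)$ vanishes on $X_\mu$ for $\mu\ne\lambda$. On
$X_\lambda$ it equals $(A-\lambda)^{m-k}\hat b_{\lambda m}(A)$. Since
$X_\lambda$ is finite-dimensional, the same passage to the limit shows that
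$V$ maps $X$ into $X_\lambda$ and that, for $1\le k\le m$,
$$
\Phi(b_{\lambda k})=(A-\lambda)^{m-k}V,\qquad
\Psi(b_{\lambda k})=C(A-\lambda)^{m-k}V .
$$
For $0\ne v\in X_\lambda$, the last nonzero vector among $(A-\lambda)^iv$ is
an eigenvector. By (\ref{test}), the map
$v\mapsto(C(A-\lambda)^{m-k}v)_{k=1}^m$ from $X_\lambda$ to $Y^m$ is
therefore injective. By the Hahn--Banach theorem it has a bounded left
inverse. Hence there are $L_{ki}\in L(Y,X_\lambda)$ with
\begin{equation}\label{inv}
\Phi(b_{\lambda k})=\sum_{i=1}^mL_{ki}\Psi(b_{\lambda i}) .
\end{equation}

Let $\mathcal R$ be the closure, in the operator norm, of the space of all
operators $x_0\mapsto\int_T^{T+\ell}U(t)y(t)\,dt$ with
$U\in L_2([T,T+\ell],L(Y,X))$. By (\ref{dense}) and (\ref{ann}), each
$\Psi(u)$ with $u\in H$ is a norm limit of operators $\Psi(u_n)$ with
$u_n\in L_2(0,\ell)$. So (\ref{inv}) gives
$\Phi(b_{\lambda k})\in\mathcal R$. Lemma \ref{L1} and (\ref{ann}) now give
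$\Phi(u)\in\mathcal R$ for every $u\in H$.

In particular, $\int u(t)S(t)\,dt$ belongs to $\mathcal R$ for every
$u\in L_2(T,\infty)$ with bounded support. This statement is unaffected by
the normalization $\omega=0$. For the original equation we may thus
approximate $p\int_s^{s+1/p}S(t)\,dt$ within $1/p$ in norm, which proves
(\ref{err}). The choice $s=T+\ell$ gives approximate observability.
\hfill$\square$

\medskip
{\it Remark}. Minimality on a bounded interval is preserved by reflection of
the interval and by multiplication by $e^{-\omega t}$. By Lemma \ref{L2},
Theorem \ref{T1} therefore contains Theorem 1 of \cite{Sh}. Taking $s=T$ in
(\ref{err}), we also see that the initial state is determined by the output
whenever $S(T)$ is injective. If $T=0$, the initial state itself is
recovered by linear operations.

\begin{theorem}\label{T2}
Let $\Lambda$ be any infinite set without finite limit points, with
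arbitrary positive integers $m_\lambda$. Let
$\sup_\Lambda\re\lambda<\omega$, $T\ge0$ and $0<t_1<T+\tau_\omega$. Then
there is an equation (\ref{e1}) in a Hilbert space with the following
properties:

(a) $\|S(t)\|\le ce^{\omega t}$, the operator $A$ has compact resolvent and
spectrum $\Lambda$, with one Jordan chain of length $m_\lambda$ at each
$\lambda$, and (ii$\,'$) holds with the given $T$;

(b) $C$ is a bounded linear functional satisfying (\ref{test});

(c) some solution has $y=0$ on $[0,t_1]$ and $x(t)\ne0$ for all $t\ge0$.
\end{theorem}

{\it Proof}. Normalize $\omega=0$. If $\tau_0>0$, choose $a\in(0,\tau_0)$
with $t_1<T+a$, and take $\Lambda_j,\rho_j,f_j$ from Lemma \ref{L4}. If
$\tau_0=0$, put $a=0$; the conclusion of that lemma then holds trivially,
with only one $f_j$ different from zero. Fix $\epsilon>0$ with
$t_1+\epsilon<T+a$.

Let $X_1$ be the Hilbert direct sum of the finite-dimensional spaces
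$E(\Lambda_j)$, with the norms $\|\cdot\|_{\rho_j}$. Let $S_1(t)$ act on
each summand as the shift $f\mapsto f(t+\cdot)$. The shift commutes with $P$
and is a contraction in $H$, so $S_1$ is a contraction semigroup of class
$C_0$. Each $S_1(t)$ is injective, being injective on each summand. The
generator $A_1$ acts on the summands as $d/dt$. Since
$\|Pf\|_{\rho_j}\le\rho_j^{-1}\|f\|_{\rho_j}$ and $\rho_j\to\infty$, the
operator $A_1^{-1}$ is compact. Its construction shows that $A_1$ has the
required eigenvalues and Jordan chains.

Put $\kappa_j=\|f_j\|_{\rho_j}^{1/2}+2^{-j}$, a square-summable sequence.
For $g=(g_j)\in X_1$ let $w_g=\sum\kappa_jg_j$. The map $g\mapsto w_g$ is
bounded from $X_1$ to $H$ and commutes with shifts.

Now we add a delay line. Let $X=L_2(0,T)\oplus X_1$, the first summand being
absent if $T=0$. For $(v,g)\in X$ define $W\in H$ by $W=v$ on $(0,T)$ and
$W(T+t)=w_g(t)$ for $t>0$. Put
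$$
S(t)(v,g)=\big(W(t+\cdot)|_{(0,T)},\,S_1(t)g\big),\qquad
C(v,g)=\int_0^\epsilon W(s)\,ds .
$$
The function attached to $S(t)(v,g)$ is $W(t+\cdot)$. Hence $S$ is a bounded
$C_0$-semigroup, $C$ is bounded, and
$y(t)=\int_t^{t+\epsilon}W(s)\,ds$. For $T>0$ the generator is
$A(v,g)=(v',A_1g)$, defined for $g\in D(A_1)$ and $v\in H^1(0,T)$ with
$v(T)=w_g(0)$. It has a compact inverse.

The bounded injective operator $Jg=(w_g|_{(0,T)},S_1(T)g)$ satisfies
$$
S(t)J=JS_1(t),\qquad S(T+t)(v,g)=JS_1(t)g\qquad(t\ge0).
$$
By the first identity, $J$ maps root vectors of $A_1$ to root vectors of
$A$. It maps each root subspace onto the corresponding one, by the second
identity and because $S(T)$ is invertible on root subspaces. Moreover,
$S(T+t)(v,g)=\sum_jJS_1(t)g_j$ uniformly for $t\ge0$. This proves (a).

An eigenvector for $\lambda$ has $W(t)=\kappa e^{\lambda t}$ with
$\kappa\ne0$. The value of $C$ on it is
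$\kappa(e^{\epsilon\lambda}-1)/\lambda$, which is nonzero because
$\re\lambda<0$. This proves (b).

Finally, $g=(f_j/\kappa_j)$ is a nonzero element of $X_1$, since
$\|f_j/\kappa_j\|_{\rho_j}^2\le\|f_j\|_{\rho_j}$. For $x_0=(0,g)$ we have
$W=0$ on $(0,T+a)$, so $y=0$ on $[0,t_1]$. The second component $S_1(t)g$ of
the solution never vanishes. This proves (c). \hfill$\square$

\medskip
Fix $\Lambda$ and $T$. We call the test {\it valid on} $[0,t_1]$ if every
equation (\ref{e1}) that satisfies (i), (ii) and (\ref{test}) with these
data is approximately observable on $[0,t_1]$ in the class of linear
operations.

\begin{corollary}\label{C1}
Let $\Lambda$ be infinite and $\ell>0$. The test is valid on $[0,T+\ell]$ if
and only if $\ell$ is a uniqueness length for every $E_\omega$. In
particular, it is valid on $[0,t_1]$ for $t_1>T+\tau$. For $t_1<T+\tau$ it
is not valid, even within the class of \cite{Sh}. If (\ref{bl}) fails, it is
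valid on no bounded interval.
\end{corollary}

{\it Proof}. In view of Theorems \ref{T1} and \ref{T2}, it remains to prove
the ``only if'' part when (\ref{bl}) holds. Normalize $\omega=0$, and
suppose that a nonzero $f\in E$ vanishes on $(0,\ell)$. Let $S(t)$ be the
left shift on $X=\{u\in H:u(T+\cdot)\in E\}$, and let
$Cu=\lim_{h\downarrow0}h^{-1}\int_0^hu$ whenever the limit exists. The
output of the initial state $u$ is $u$ itself. By (\ref{model}), the root
subspaces are spanned precisely by the functions (\ref{exp}), and
$S(T)X=E$. Thus (i), (ii) and (\ref{test}) hold. The initial state equal to
$0$ on $(0,T)$ and to $f(t-T)$ for $t>T$ has zero output on $[0,T+\ell]$,
while $x(T+\ell)\ne0$. \hfill$\square$

\medskip
To compute $\tau_\omega$ we recall the gap theorem. For a closed set
$\Gamma\subset\mathbb R$, its gap characteristic $\mathcal G(\Gamma)$ is the
supremum of those $a$ for which some nonzero finite complex measure on
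$\Gamma$ has a Fourier transform vanishing on $[0,a]$; it is zero if there
are none. A partition of $\mathbb R$ into intervals $I_n=(a_n,a_{n+1}]$,
$n\in\mathbb Z$, $a_0=0$, is called short if $|I_n|\to\infty$ as
$|n|\to\infty$ and $\sum|I_n|^2/(1+\dist^2(0,I_n))<\infty$. Let
$\mathcal D(\Gamma)$ be the supremum of those $d\ge0$ for which there are a
short partition and finite sets $Z_n\subset\Gamma\cap I_n$ with
$$
\#Z_n\ge d|I_n|,\qquad
\sum_n\frac{(\#Z_n)^2\log|I_n|-\sum_{s,s'\in Z_n,\,s\ne s'}\log|s-s'|}
{1+\dist^2(0,I_n)}<\infty .
$$
The main theorem of \cite{Po} states that
$\mathcal G(\Gamma)=2\pi\mathcal D(\Gamma)$. For a separated sequence,
$\mathcal D(\Gamma)$ is its interior Beurling--Malliavin density \cite{MP}.

\begin{theorem}\label{T3}
Let $\Lambda$ be infinite and satisfy (\ref{bl}). Put
$$
\theta_\omega(s)=\int_0^s\sum_{\lambda\in\Lambda}
\frac{2m_\lambda(\omega-\re\lambda)}{|\omega+ir-\lambda|^2}\,dr,\qquad
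\Gamma_\omega=\{s\in\mathbb R:\theta_\omega(s)\in2\pi\mathbb Z\}.
$$
Then $\tau_\omega=\mathcal G(\Gamma_\omega)=2\pi\mathcal D(\Gamma_\omega)$.
\end{theorem}

{\it Proof}. We pass to measures by Clark's formula, following the method of
\cite{MP} and \cite[Section 4]{Po}. Normalize $\omega=0$, and write
$\theta=\theta_0$ and $\Gamma=\Gamma_0=\{s_n\}$. The function $\Theta=1/B$
is inner in the right half-plane, and $\Gamma=\{s:\Theta(is)=1\}$. By
(\ref{model}), the Laplace transform maps $E$ onto
$H^2_+\ominus\Theta H^2_+$. Since $\sum m_\lambda|\re\lambda|=\infty$,
comparison with finite subproducts gives
\begin{equation}\label{inf}
r(1-|\Theta(r)|)\to\infty\qquad(r\to+\infty).
\end{equation}
So the Clark measure of $\Theta$ has no mass at infinity. In this situation
Clark's theorem (\cite{Cl}; see \cite[Section 4]{Po}) says that
$\sum1/(\theta'(s_n)(1+s_n^2))<\infty$, and that the formula
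\begin{equation}\label{clark}
F(z)=(1-\Theta(z))K(z),\qquad K(z)=\sum_n\frac{\alpha_n}{z-is_n},
\end{equation}
is a bijection from the sequences with
$\sum|\alpha_n|^2\theta'(s_n)<\infty$ onto $H^2_+\ominus\Theta H^2_+$. We
also have $\theta'(s)\le c(1+s^2)$, because
$|\lambda|\le(1+|s|/\delta)|is-\lambda|$.

We shall use twice the following standard fact. A function of at most
polynomial growth, or a function in $H$, vanishes almost everywhere on
$(0,a)$ if and only if its Laplace transform is $O(e^{-ar})$ as
$r\to+\infty$.

Suppose that $w(t)=\sum\alpha_ne^{is_nt}$ vanishes on $[0,a]$, where
$0<\sum|\alpha_n|<\infty$. Let $0<\epsilon<a$. Replace $w$ by
$\int w(t+h)\psi(h)\,dh$, where $\psi\in C_c^\infty(0,\epsilon)$ is chosen
so that the result is not identically zero. The new coefficients
$\alpha_n\hat\psi(is_n)$ are admissible in (\ref{clark}), and the new
function vanishes on $[0,a-\epsilon]$. Its Laplace transform is $K$, so
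$F(r)=O(e^{-(a-\epsilon)r})$. Thus $F$ is the Laplace transform of a nonzero
function in $E$ that vanishes on $(0,a-\epsilon)$. Hence
$\tau_0\ge\mathcal G(\Gamma)$.

Conversely, let a nonzero $f\in E$ vanish on $(0,a)$, and write its Laplace
transform in the form (\ref{clark}). The Cauchy--Schwarz inequality gives
$\sum|\alpha_n|/(1+|s_n|)<\infty$. Hence
$$
w_1(t)=\sum_n\alpha_n\int_0^te^{is_nh}\,dh
$$
is continuous and grows at most linearly. Its Laplace transform is $K(z)/z$,
and by (\ref{inf}) we have $K(r)/r=O(e^{-ar})$. So $w_1=0$ on $[0,a]$.
Therefore
$$
w_1(t+\epsilon)-w_1(t)
=\sum_n\Big(\alpha_n\int_0^\epsilon e^{is_nh}\,dh\Big)e^{is_nt}
$$
vanishes on $[0,a-\epsilon]$. Its coefficients are summable, and they are
not all zero if $\epsilon>0$ is small. Hence $\mathcal G(\Gamma)\ge\tau_0$.
The second equality of the theorem is the result of \cite{Po} quoted above.
\hfill$\square$

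\begin{corollary}\label{C2}
Under the assumptions of Theorem \ref{T3}, for every $\beta>0$,
\begin{equation}\label{upper}
\tau_\omega\le\liminf_{|s|\to\infty}
\frac{\theta_\omega((1+\beta)s)-\theta_\omega(s)}{\beta s}.
\end{equation}
In particular, suppose that there are $\kappa>0$ and real $\sigma_n$ with
$|\sigma_n|\to\infty$ such that the discs $|z-i\sigma_n|<\kappa|\sigma_n|$
contain no point of $\Lambda$. Then $\tau=0$.
\end{corollary}

{\it Proof}. In a short partition, $|I_n|=o(\dist(0,I_n))$. If
$d<\mathcal D(\Gamma_\omega)$, there are therefore at least
$(d-o(1))\beta|s|$ points of $\Gamma_\omega$ between $s$ and $(1+\beta)s$.
The number of such points is
$|\theta_\omega((1+\beta)s)-\theta_\omega(s)|/2\pi+O(1)$. This proves
(\ref{upper}).

For large $n$ and $|s-\sigma_n|\le\kappa|\sigma_n|/2$, the absence of
eigenvalues in the disc gives
$|\sigma_n|+|\lambda|\le c|\omega+is-\lambda|$ for all $\lambda\in\Lambda$.
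By (\ref{bl}) and dominated convergence, on these intervals
\begin{equation}\label{small}
\theta_\omega'(s)\le c\sum_\lambda
\frac{m_\lambda(\omega-\re\lambda)}{\sigma_n^2+|\lambda|^2}\to0
\qquad(n\to\infty).
\end{equation}
Now apply (\ref{upper}) with $\beta=\kappa/2$. \hfill$\square$

\section{Examples}

If the family (\ref{exp}) is minimal on a bounded interval, the transform of
a biorthogonal function is a nonzero entire function of exponential type.
The number of eigenvalues in $|z|\le r$, with their multiplicities, is then
$O(r)$. The first two examples violate this restriction.

\medskip
{\it A spectrum with dense blocks}. Let all $m_\lambda=1$, and let
$$
\Lambda'=\{\pm i(4^n+k/n):n\ge1,\ 0\le k\le n4^n\},\qquad
\Lambda''=\Lambda'\cup i\mathbb Z .
$$
Both sets satisfy (\ref{bl}). Both have at least $n4^n$ points in
$|z|\le2\cdot4^n$, so their exponentials are minimal on no interval.
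Corollary \ref{C2} with $\sigma_n=3\cdot4^n$ and $\kappa=1/3$ gives $\tau=0$
for $\Lambda'$.

For $\Lambda''$ we have $\tau_\omega=2\pi$ for every $\omega>0$. Indeed,
$E_\omega$ contains $e^{-\omega t}g(t)$ for every $2\pi$-periodic, locally
square-integrable $g$, so $\tau_\omega\ge2\pi$. The points of $i\mathbb Z$
contribute $2\pi s+O(1)$ to $\theta_\omega(s)$. The contribution of the
other points to $\theta_\omega'$ tends to zero on
$[\frac52\cdot4^n,\frac72\cdot4^n]$, by (\ref{small}). So (\ref{upper})
gives $\tau_\omega\le2\pi$.

Thus, for every generator with spectrum $\Lambda''$ and complete root
vectors, the test decides observability at all times greater than $2\pi$.
The constant $2\pi$ cannot be reduced.

\medskip
{\it A Schr\"odinger equation with complex potential}. Let
$\mathcal O\subset\mathbb R^3$ be a bounded smooth domain and let
$q\in L_\infty(\mathcal O)$ be complex-valued. Consider
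$$
\frac{\partial x}{\partial t}=i\Delta x+qx,\qquad x|_{\partial\mathcal O}=0,
$$
in $X=L_2(\mathcal O)$, with any output allowed in Section 2. By Keldysh's
theorems \cite[Chapter V]{GK}, the root vectors are complete, so $T=0$, and
the number of eigenvalues in $|z|\le r$, with algebraic multiplicities,
grows like $r^{3/2}$. The minimality hypothesis of \cite{Sh} therefore fails
on every interval.

The eigenvalues lie within distance $\|q\|_\infty$ of the negative imaginary
half-axis, and their counting function shows that (\ref{bl}) holds.
Corollary \ref{C2} with $\sigma_n=n$ gives $\tau=0$. Hence (\ref{test}) is
equivalent to recovery of the initial state by linear operations on an
arbitrarily short interval. For this particular equation, uniqueness could
also be derived from resolvent estimates; Theorem \ref{T1} needs none.

\medskip
{\it Real spectra}. For real eigenvalues, (\ref{bl}) is the M\"untz
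condition $\sum m_\lambda/(1+|\lambda|)<\infty$. If it holds, then $\tau=0$
by Corollary \ref{C2}. If it fails, then $\tau=\infty$. For example, for
every $t_1$ there is a generator with simple eigenvalues $-1,-2,-3,\dots$
that satisfies (ii$'$) with $T=0$, and a bounded scalar output that passes
the test, such that the equation is not observable on $[0,t_1]$. So the
M\"untz condition, used in \cite{Sh} for self-adjoint examples, is the exact
borderline for general generators with real spectrum. In particular, the
analyticity assumed in \cite{BT} cannot be replaced by the requirement that
the spectrum lie in a sector, if a finite observation time is wanted.

\section{Conclusion}

We have found the exact condition on the spectrum under which the
Fattorini--Hautus test decides approximate observability on a given interval
for all systems satisfying (i) and (ii). The threshold is $T+\tau$. Neither
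term can be reduced, even under the series expansion assumed in \cite{Sh},
and $\tau$ is given by Theorem \ref{T3} when (\ref{bl}) holds.

The linear operations require no biorthogonal family on the observation
interval. They are built from the scalar approximations in Lemma \ref{L1}
and (\ref{dense}), which involve only $\Lambda$ and $\omega$, and from the
finite-dimensional inversions (\ref{inv}). We obtain no bound for the norms
of the kernels, so exact reconstruction by a single kernel is not addressed.
We have also not determined whether $\tau_\omega$ can actually depend on
$\omega$; it does not in the examples above.

\end{document}
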